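# The N-fold Caldeira-Leggett model: Sharp lifetimes of entanglement and Wigner negativity in common and distinct reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long quantum coherence can survive, over all initial states, in a network of $N$ oscillators with arbitrary stable bilinear interactions, coupled to $M$ hot Ohmic reservoirs. No Born, Markov or rotating-wave approximation is made. Either the network has a decoherence-free mode at every temperature, or there are times after which all Wigner negativity and all entanglement with an external system are lost for good. We obtain the high-temperature asymptotics of both times, including the prefactors. They scale as $T^{-1/n}$ for a large reservoir cutoff and as $T^{-1/2n}$ for a smaller one, and we give the function describing the crossover. The integer $n$ follows from the commutators of the network. It equals $2$ for distinct reservoirs and $4N-2$ for a common one, and it is at least $5$ whenever $M<N$. High temperatures therefore increase without bound the relative advantage of a common reservoir. Closed formulas are given for the double Caldeira-Leggett model.

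## I. Introduction

The model of Caldeira and Leggett (CL) [1] is the standard setting in which decoherence is derived from a microscopic Hamiltonian. Cacheffo, Moussa and de Ponte [2] extended it to two oscillators with a general bilinear interaction, coupled to distinct reservoirs or to a common one. They solved the high-temperature master equations and found a decay function for superpositions of two Gaussian packets. From three such states they concluded that high temperatures remove the protection offered by a common reservoir.

The equations of motion of such networks are now well understood. Exact master equations are known for two oscillators [3,4] and for any number of them [5,6], and so are the conditions for a mode to decouple exactly [4,7]. These solutions leave open how long the *best* initial state stays quantum when no mode decouples.

Several works bear on this question. Diósi and Kiefer [8], and Brodier and Ozorio de Almeida [9], found the time at which every Wigner function of one Markovian degree of freedom becomes positive. Eisert [10] showed that such a time exists for a free particle beyond the Markov approximation. For several Markovian modes, Ref. [11] expresses positivity bounds through the symplectic eigenvalues of the accumulated noise. Holevo [12] characterized the Gaussian channels that break entanglement, and the associated survival time was studied for Markovian noise in Ref. [13].

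Two papers are closest to ours. Schubert and Plastow [14] related the hierarchy of decoherence times of Gaussian Lindblad equations to the Hörmander condition. Anastopoulos, Kechribaris and Mylonas [5] treated two noninteracting oscillators in a common reservoir in the Fokker-Planck limit. They found that the noise area of the relative mode grows as $Tt^6$, and estimated a time $T^{-1/4}$ for the two oscillators to disentangle from each other.

Here we prove a sharp lifetime law for the microscopic model, for every $N$ and every arrangement of reservoirs. It is stated in Eq. (18). It contains the one-particle time of Ref. [8] and the power $Tt^6$ of Ref. [5] as special cases. The general exponents and prefactors, their change with the cutoff, and the exclusion of later revivals are, to our knowledge, new. The subspaces we use are those of the Kalman-Hörmander condition, as in Ref. [14], and their rescaling at short times is a standard idea of control theory [15].

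## II. The N-fold Caldeira-Leggett model

We set $\hbar=k_B=1$ and write $z=(q_1,\dots,q_N,p_1,\dots,p_N)^\top$, with $[z_j,z_k]=i\Sigma_{jk}$. The Hamiltonian is

$$
H=\tfrac12 z^\top hz+\sum_{a=1}^M\sum_k\left[\frac{p_{ak}^2}{2}+\frac{\omega_{ak}^2}{2}\Big(q_{ak}-\frac{\kappa_{ak}}{\omega_{ak}^2}Q_a\Big)^2\right].\tag{1}
$$

Here $h$ is any positive definite matrix, so $qq$, $qp$ and $pp$ interactions are all allowed. It contains the renormalized parameters. The $Q_a=c_a\cdot z$ are linearly independent combinations of positions. *Distinct reservoirs* correspond to $M=N$ and $Q_a=q_a$, and *a common reservoir* to $M=1$.

Reservoir $a$ starts in equilibrium at temperature $T_a=\theta_aT$, uncorrelated with the system. Its spectral function is

$$
J_a(\omega)=\frac\pi2\sum_k\frac{\kappa_{ak}^2}{\omega_{ak}}\delta(\omega-\omega_{ak})=\eta_a\,\omega f(\omega/\Lambda).\tag{2}
$$

We assume $\eta_a,\theta_a>0$, and that $f\geq0$ is nonincreasing, with $f(0^+)=1$ and all moments finite. This covers the sharp cutoff of Refs. [1,2] as well as exponential and Gaussian cutoffs. Every such $f$ is an average of sharp cutoffs $\mathbf 1_{v<b}$ over a probability distribution of $b>0$.

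By the *high-temperature limit* we mean

$$
T\to\infty,\qquad \Lambda/T\to0,\qquad \Lambda\ge\Lambda_0>0,\tag{3}
$$

with the other parameters fixed. The cutoff may stay fixed or grow with $T$. The constants implied by $O$, $\lesssim$ and $\asymp$ never depend on $t$, $T$ or $\Lambda$, and $\sim$ means that a ratio tends to one.

Let $\Phi_t$ be the exact reduced evolution. We study two lifetimes:

- $t_E$ is the earliest time after which $\Phi_t$ is always entanglement breaking, so that no state remains entangled with an external reference.
- $t_W$ is the earliest time after which $\Phi_t(\rho)$ always has a nonnegative Wigner function, for every $\rho$.

## III. Layer decomposition of the coupled systems

We identify $l\in\mathbb R^{2N}$ with the observable $l\cdot z$. Commutators are given by $\sigma(l,l')=l^\top\Sigma l'$. With $A=\Sigma h$, the time derivative of $l$ in the isolated network is $Kl$, where $K=A^\top$. The form

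$$
\mathcal E(l,l')=\sigma(l,Kl')=-\sigma(Kl,l')=(\Sigma l)^\top h\,(\Sigma l')\tag{4}
$$

is symmetric and positive definite.

Let $C$ have columns $c_a$ and put $B=-\Sigma C$. Then $(B^\top l)_a=\sigma(c_a,l)$ and $C^\top B=0$. With $W=\operatorname{diag}\sqrt{2\eta_a\theta_a}$, define

$$
L_j=WB^\top K^j,\qquad U_j=\bigcap_{i<j}\ker L_i,\qquad E_j=L_jU_j\subset\mathbb R^M .\tag{5}
$$

Thus $U_0=\mathbb R^{2N}$, and $U_j$ consists of the observables whose derivatives of order less than $j$ commute with every $Q_a$. We have $U_{j+1}=\{l\in U_1:Kl\in U_j\}$. Hence $\mathbb R^M=E_0\supset E_1\supset\cdots$, and the $U_j$ decrease strictly until they reach a $K$-invariant subspace $U_\infty$.

If $U_\infty\neq0$, Eq. (4) shows that $\sigma$ is nondegenerate on it. It then describes modes that commute with the $Q_a$ and evolve freely, so $t_E=t_W=\infty$ at every temperature. This is the known decoherence-free case [7]. From here on we assume $U_\infty=0$.

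Let $d$ be the largest index with $U_d\ne0$. Put $d'=d-1$ if the observables in $U_d$ all commute, and $d'=d$ otherwise. The two quantities that will fix the lifetimes are

$$
n=d+d'+1,\qquad 
\alpha=\max_{\substack{l\in U_d\setminus\{0\}\\ l'\in U_{d'}\setminus U_{d'+1}}}\frac{|\sigma(l,l')|}{|L_dl|\,|L_{d'}l'|}.\tag{6}
$$

The maximum is finite because $\sigma(U_d,U_{d'+1})=0$. It is positive by definition when $d'=d$, and by Eq. (4) with $l'=Kl$ when $d'=d-1$.

**A gap in the possible exponents**

On the vectors $c_a,Kc_a$, the matrix of $\sigma$ has a zero diagonal block and the invertible off-diagonal block $\mathcal E(c_a,c_b)$. Their $\sigma$-complement $U_2$ therefore has dimension $2(N-M)$, and $\sigma$ is nondegenerate on it.

If $M=N$, then $d=1$ and $U_1$ consists of the positions, so $n=2$. If $M<N$, either $d=2$ and $n=5$, or $d\ge3$ and $n\ge6$. Strict decrease gives $d\le2(N-M)+1$, and equality forces $\dim U_d=1$ and $n=2d$. Hence

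$$
n=2\quad(M=N),\qquad 5\le n\le4(N-M)+2\quad(M<N).\tag{7}
$$

The value $5$ occurs for three oscillators with reservoirs on $q_1,q_2$ and interactions $q_1q_3$ and $q_2p_3$. The upper bound is reached by a common reservoir (Sec. V D).

## IV. Exact reduced dynamics

Eliminating the reservoirs from the Heisenberg equations gives the usual Langevin equation [5,6],

$$
\dot z=Az+B\Big[\xi-\frac{d}{dt}(\gamma*C^\top z)\Big].
$$

Here $\xi$ is the free reservoir force, $*$ is convolution on $[0,t]$, and $\gamma$ is diagonal with $\gamma_a(t)=(2\eta_a/\pi)\int_0^\infty f(\omega/\Lambda)\cos\omega t\,d\omega$. A Laplace transform yields $z(t)=X(t)z(0)+(G*\xi)(t)$, where

$$
X(t)=1+\int_0^tX(s)A\,ds-(G*\gamma)(t)\,C^\top,\qquad G=XB.\tag{8}
$$

The map $\Phi_t$ thus sends a characteristic function $\chi(l)$ to $\chi(X^\top l)e^{-Y(l)/2}$, with

$$
Y(l)=l^\top Yl=\sum_a\int_0^\infty\frac{d\omega}{\pi}J_a(\omega)\coth\frac{\omega}{2T_a}\left|\int_0^t(l^\top G(s))_a\,e^{i\omega s}ds\right|^2.\tag{9}
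$$

Let $Y_c$ and $Y_0$ be obtained by replacing the hyperbolic cotangent by $2T_a/\omega$ and by $1$, respectively. Put $\sigma_t(l,l')=\sigma(X^\top l,X^\top l')$. Then

$$
Y_c\le Y\le Y_c+Y_0,\qquad |(\sigma-\sigma_t)(l,l')|\le2\sqrt{Y_0(l)Y_0(l')}.\tag{10}
$$

The first relation follows from $1/x\le\coth x\le1+1/x$. The second is the uncertainty relation in the reservoir vacuum for $G*\xi$, whose commutator form is $\sigma-\sigma_t$.

Appendix B shows that $Y>0$ for $t>0$. For an antisymmetric form $\varsigma$, let $\|\varsigma\|_Y$ be the maximum of $|\varsigma(l,l')|/\sqrt{Y(l)Y(l')}$. The inequality $Y\ge i\varsigma/2$ is equivalent to $\|\varsigma\|_Y\le2$.

By Theorem 2 of Ref. [12], $\Phi_t$ is entanglement breaking (EB) if and only if $Y=Y_1+Y_2$, with real symmetric $Y_1\ge i\sigma/2$ and $Y_2\ge i\sigma_t/2$. Choosing $Y_1,Y_2$ proportional to $Y$ gives a sufficient condition, and adding the inequalities gives a necessary one:

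$$
\|\sigma\|_Y+\|\sigma_t\|_Y\le2\ \Longrightarrow\ \text{EB}\ \Longrightarrow\ \|\sigma+\sigma_t\|_Y\le2.\tag{11}
$$

For Wigner positivity we argue as in Refs. [8,9,11]. The output Wigner function at $z$ is a positive multiple of the initial expectation of the operator with Weyl symbol $z'\mapsto\exp[-\frac12(z-Xz')^\top Y^{-1}(z-Xz')]$. For invertible $X$, this Gaussian operator is positive exactly when $X^{-1}Y(X^{-1})^\top\ge i\Sigma/2$. Therefore

$$
\text{all output Wigner functions are nonnegative}\iff\|\sigma_t\|_Y\le2.\tag{12}
$$

For singular $X$, the strict inequality remains sufficient by continuity.

Both criteria will reduce to the single number $\nu(t)=1/\|\sigma\|_Y$, the smallest symplectic eigenvalue of $Y$. It is the noise variance, per quadrature, of the quietest canonical pair of the network.

## V. Solution in the high-temperature limit

For real functions on $[0,1]$, scalar or vector valued, define

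$$
\|g\|_x^2=\int_{-\infty}^\infty\frac{d\omega}{2\pi}f(|\omega|/x)\left|\int_0^1g(u)e^{i\omega u}du\right|^2 .
$$

Let $P_j(u)=u^j/j!+\cdots$ be the polynomials orthogonal in this norm, and let $\varphi_j(x)=\|P_j\|_x^2$. As $P_j$ has the least norm among polynomials with its leading term, $\varphi_j$ is nondecreasing. It is also continuous. With $y=\min(x,1)$, Appendix A shows that $\varphi_j\asymp y^{2j+1}$ and

$$
\varphi_j(\infty)=\frac{(j!)^2}{(2j)!\,(2j+1)!},\qquad 
\varphi_j(x)\sim\frac{\beta_j\,\varphi_j(\infty)^2}{2\pi}\,x^{2j+1}\quad(x\to0).\tag{13}
$$

Here $\beta_j$ is the squared norm of the monic orthogonal polynomial of degree $j$ for the weight $f(|v|)$ on $\mathbb R$.

We shall compare $\nu(t)$ with

$$
F(t)=\frac T\alpha\,t^n\sqrt{\varphi_d(\Lambda t)\,\varphi_{d'}(\Lambda t)}.\tag{14}
$$

To describe the error, let $d_0$ be the largest $j$ with $E_j=\mathbb R^M$. Put $r=0$ if $M=1$, and $r=\max(1,d-d_0-1)$ otherwise. From now on $x=\Lambda t$ and $\delta(t)=t/y^r$.

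### A. Short times

*The response.* The integral $\Gamma(t)=\int_0^t\gamma$ is bounded uniformly in $t$ and $\Lambda$, because $\Gamma_a$ is an average of $(2\eta_a/\pi)\operatorname{Si}(b\Lambda t)$. Since $C^\top B=0$, Eq. (8) gives $\dot G=XAB$. Integrating the convolution by parts,

$$
X(t)=1-B\Gamma(t)C^\top+\int_0^tX(s)\big[A-AB\Gamma(t-s)C^\top\big]ds .
$$

By Gronwall's inequality, $X=1-B\Gamma C^\top+O(t)$. As $(B\Gamma C^\top)^2=0$, $X$ has a bounded inverse for small $t$.

Next, $X_0=X+(G*\gamma)C^\top$ obeys

$$
\dot X_0=X_0A-(G*\gamma)C^\top A,\qquad X_0(0)=1,\qquad X_0B=G.\tag{15}
$$

It follows that $G=e^{At}B-G*\Xi$, with $\Xi=\gamma*(C^\top Ae^{At}B)$. Another integration by parts shows that $\Xi$ is uniformly bounded on $[0,1]$. For $l\in U_j$, Gronwall's inequality then gives

$$
WG(s)^\top l=\frac{s^j}{j!}L_jl+O(s^{j+1}|l|).
$$

Choose linear right inverses $\iota_j:E_j\to U_j$ of the $L_j$. Every observable can be written uniquely as $l=\sum_{j\le d}t^{-j}\iota_je_j$, with $e_j\in E_j$. In these coordinates

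$$
g(u):=WG(tu)^\top l=\sum_je_j\frac{u^j}{j!}+O(t|e|),\qquad Y_c(l)=Tt\,\|g\|_x^2 .
$$

*The noise.* The norm $\|\cdot\|_x$ degenerates as $x\to0$, so the $O(t)$ term cannot simply be dropped. We absorb most of it into the coordinates.

Let $\Pi$ be the $L^2[0,1]$ projection onto the polynomials $\sum_je_ju^j$ with $e_j\in E_j$. Because the $E_j$ are nested, we can write $\Pi g=\sum_j\bar e_jP_j$ with $\bar e_j\in E_j$. The coefficients of the $P_j$ are bounded uniformly in $x$ (Appendix A). Thus, up to $O(t|\bar e|)$, each $e_j$ equals $\bar e_j$ plus a bounded combination of the $\bar e_i$ with $i>j$. In particular, the $\bar e_j$ are coordinates for small $t$, and

$$
\|\Pi g\|_x^2=\sum_j\varphi_j|\bar e_j|^2\gtrsim y^{2d+1}|\bar e|^2 .
$$

The remainder $g-\Pi g$ is $O(t|\bar e|)$, and its components are orthogonal to all polynomials of degree at most $d_0$. By Eq. (A1),

$$
\|g-\Pi g\|_x\lesssim t\,y^{d_0+3/2}|\bar e|\lesssim\delta\,\|\Pi g\|_x .
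$$

The form $Y_0$ is comparable to $\Lambda t$ times the squared norm of $g$ with $vf(v)$ in place of $f(v)$. For small $\delta$, Eqs. (A1) and (A2) therefore give $Y_0\lesssim(\Lambda/T)Y_c$. Using Eq. (10), we find

$$
Y(l)=Tt\sum_j\varphi_j|\bar e_j|^2\,\big[1+O(\delta+\Lambda/T)\big],\qquad\|\sigma-\sigma_t\|_Y=O(\Lambda/T).\tag{16}
$$

*The commutator.* The bilinear form $S(e,e')=\sigma(\iota_de,\iota_{d'}e')$ on $E_d\times E_{d'}$ has norm $\alpha$. Keeping the most singular power of $t$,

$$
t^{d+d'}\sigma(l,l')=O(t|e||e'|)+\begin{cases}S(e_d,e_d'),&d'=d,\\ S(e_d,e_{d-1}')-S(e_d',e_{d-1}),&d'=d-1.\end{cases}
$$

The same formula holds with $\bar e$ in place of $e$. This is immediate in the first case. In the second, the change of coordinates adds a multiple of $S(\bar e_d,\bar e_d')-S(\bar e_d',\bar e_d)$. But for $e,e'\in E_d$ we have $\iota_{d-1}e'-K\iota_de'\in U_d$. Hence $S(e,e')=\mathcal E(\iota_de,\iota_de')$ is symmetric, and the added term vanishes.

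To compute $\|\sigma\|_Y$ from Eq. (16), we divide the $(j,k)$ block of $\sigma$ by $Tt\sqrt{\varphi_j\varphi_k}$. The leading term then has norm $1/F(t)$. Since $\varphi_j\asymp y^{2j+1}$, an error block with $j+k\le d+d'$ has relative size $O(t)$.

The only other block is $(d,d)$ when $d'=d-1$. Its relative size is $O(t/y)$, and for $M=1$ it vanishes by antisymmetry. We conclude that, when $\delta$ and $\Lambda/T$ are small,

$$
\nu(t)=F(t)\,\big[1+O(\delta(t)+\Lambda/T)\big].\tag{17}
$$

### B. Long times and the lifetime law

A reservoir with memory could return coherence at later times, so we need bounds valid for all $t$. The vector $X(t)z$ is the system part of the classical trajectory that starts at $z$ with all reservoir variables zero. Its conserved energy is $\frac12z^\top[h+C\gamma(0)C^\top]z\lesssim\Lambda|z|^2$. Every term in Eq. (1) is nonnegative, so $\|X(t)\|^2\lesssim\Lambda$.

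Appendix B shows that for each $t_0>0$ there is $c(t_0)>0$, independent of $\Lambda$, with $Y\ge c(t_0)T$ for all $t\ge t_0$. Both $\|\sigma\|_Y$ and $\|\sigma_t\|_Y$ are therefore $O(\Lambda/T)$, uniformly on $[t_0,\infty)$. We can now state the main result.

**Theorem.** *Assume $U_\infty=0$. Take the limit (3) with $\Lambda^{r+1}/T^{(r-1)/n}\to\infty$. Then*

$$
t_E\sim F^{-1}(1),\qquad t_W\sim F^{-1}(1/2),\tag{18}
$$

*where $F$ is given by Eqs. (6) and (14).*

The condition on $\Lambda$ always holds for a common reservoir, even at fixed cutoff. For distinct reservoirs it asks only that $\Lambda\to\infty$, however slowly. For every network it includes the whole range $\Lambda\gtrsim T^{1/n}$.

*Proof.* The function $F$ increases continuously from $0$ to $\infty$, $F(t)/t^n$ is nondecreasing, and $F\asymp T(ty)^n$. Hence $\tau=F^{-1}(1)\to0$.

If $\Lambda\tau\ge1$, then $\delta(\tau)=\tau$. Otherwise $\tau\asymp T^{-1/2n}\Lambda^{-1/2}$ and $\delta(\tau)^2\asymp T^{(r-1)/n}/\Lambda^{r+1}$. In both cases $\delta(\tau)\to0$. Since $\delta(t)=\max(t,t^{1-r}\Lambda^{-r})$, we also have $\delta(t)\lesssim t+\delta(\tau)$ for $t\ge\tau/2$.

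Fix $0<\epsilon<1/2$. At $t=(1-\epsilon)\tau$, Eqs. (16) and (17) give $\|\sigma+\sigma_t\|_Y\ge2(1-\epsilon)^{-n}-o(1)>2$. By Eq. (11), the channel is not EB at that time.

Now choose a sufficiently small $t_0$, depending on $\epsilon$. For large $T$, Eq. (17) gives $\nu\ge1+\epsilon/2$ throughout $[(1+\epsilon)\tau,t_0]$. There $\|\sigma\|_Y+\|\sigma_t\|_Y<2$, so the channel is EB. The long-time bound covers $t\ge t_0$. Thus $1-\epsilon\le t_E/\tau\le1+\epsilon$ for large $T$.

For $t_W$ the argument is the same, with Eq. (12) and the threshold $\nu=1/2$. The necessity in Eq. (12) is used only at short times, where $X$ is invertible. ∎

Inserting Eq. (13), we obtain the two ends of the crossover:

$$
t_E\sim\left[\frac{\alpha}{T\sqrt{\varphi_d(\infty)\varphi_{d'}(\infty)}}\right]^{1/n},\qquad\frac{t_E}{t_W}\to2^{1/n}\qquad(\Lambda\gg T^{1/n}),\tag{19}
$$

$$
t_E\sim\frac1{\sqrt\Lambda}\left[\frac{2\pi\alpha}{T\varphi_d(\infty)\varphi_{d'}(\infty)\sqrt{\beta_d\beta_{d'}}}\right]^{1/2n},\qquad\frac{t_E}{t_W}\to2^{1/2n}\qquad(\Lambda\ll T^{1/n}).\tag{20}
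$$

The second regime is invisible to a Markovian master equation.

### C. Distinct reservoirs

Here $d=1$ and $n=2$. Let $\mu$ be the $pp$ block of $h$. For $l=v\cdot q$ we have $|L_1l|=|W\mu v|$. For $l'$ with momentum part $v'\cdot p$ we have $|L_0l'|=|Wv'|$ and $\sigma(l,l')=v\cdot v'$. Hence $1/\alpha$ is the smallest eigenvalue of $W\mu W$, and

$$
F(t)=2\zeta\,t^2\sqrt{\varphi_0\varphi_1},\qquad\zeta=\lambda_{\min}\Big(\sqrt{\eta_aT_a}\,\mu_{ab}\sqrt{\eta_bT_b}\Big).\tag{21}
$$

The $qq$ and $qp$ interactions drop out. For $N=1$ and $\Lambda\gg T^{1/2}$ we find $t_W^2\sim\sqrt3\,m/2\eta T$, the value of Ref. [8].

If $\Lambda$ stays fixed, Eq. (16) still holds with a vanishing error, since $d_0=d$. The $(d,d)$ error block is then bounded relative to the leading one. So $\nu\asymp F$ and $t_E,t_W\asymp T^{-1/4}$, although we do not claim the prefactor in this case.

### D. A common reservoir

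Take $M=1$ and $\theta_1=1$. In suitable normal coordinates $\mathsf q_k$, of unit mass and frequencies $\Omega_k$, the coupling operator is $Q=\sum_k\sqrt{w_k}\,\mathsf q_k$. Define

$$
s_i=\mathcal E(K^ic,K^ic)=\sum_kw_k\Omega_k^{2i},\qquad H_k=\det(s_{i+j})_{0\le i,j<k},\qquad H_0=1 .
$$

By Eq. (4), $\sigma(K^ic,K^jc)=0$ for even $i+j$, while $\sigma(K^{2i}c,K^{2j+1}c)=(-1)^{i+j}s_{i+j}$. The leading $2k\times2k$ minor of the matrix $\sigma(K^ic,K^jc)$ is therefore $H_k^2$. It follows that $U_\infty=0$ exactly when

$$
H_N=\prod_kw_k\prod_{j<k}(\Omega_j^2-\Omega_k^2)^2\ne0 .
$$

In that case each layer has dimension one, so $d=2N-1$ and $n=4N-2$.

Choose the $\iota_j$ to be the basis dual to the $L_j$. Up to signs of rows and columns, the matrix of $\sigma$ in this basis is the inverse of $2\eta\,\sigma(K^ic,K^jc)$. By Jacobi's identity for complementary minors, its last $2k\times2k$ block has Pfaffian $\pm(2\eta)^{-k}H_{N-k}/H_N$. Taking $k=1$,

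$$
\alpha=\frac{H_{N-1}}{2\eta H_N}.\tag{22}
$$

**The modes are lost one at a time**

The same calculation gives all the symplectic eigenvalues $\nu_1\ge\dots\ge\nu_N$ of $Y$. As $t\to0$ and $\Lambda/T\to0$,

$$
\nu_k(t)\sim\bar\nu_k(t):=2\eta T\,\frac{H_k}{H_{k-1}}\,t^{4k-2}\sqrt{\varphi_{2k-1}(\Lambda t)\,\varphi_{2k-2}(\Lambda t)}.\tag{23}
$$

To prove this, we replace $Y$ by the diagonal form in Eq. (16), which the min-max principle allows. The $k$th elementary symmetric function of the $\nu_j^{-2}$ is the sum of the squared principal Pfaffians of size $2k$ of $\sigma$ in a $Y$-orthonormal basis. These Pfaffians are the components of $\sigma^{\wedge k}/k!$.

In the coordinates $e$, every component is $O(t)$ relative to the one with the $2k$ highest indices. The passage to $\bar e$ is triangular with unit diagonal up to $O(t)$, and so preserves this property and the leading value. Division by the $\sqrt{\varphi_j}$ keeps that component dominant, since $\varphi_{j+1}\lesssim\varphi_j$.

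The symmetric function is thus asymptotic to $\prod_{j>N-k}\bar\nu_j^{-2}$. It also lies within a fixed factor of $\prod_{j>N-k}\nu_j^{-2}$, whence $\nu_j\asymp\bar\nu_j$. Because $\bar\nu_{j+1}/\bar\nu_j=O(t^4)$, this product dominates the sum. Taking ratios for consecutive $k$ proves Eq. (23).

For large cutoff, the $N$ canonical pairs therefore reach unit noise at the widely separated times $T^{-1/2},T^{-1/6},\dots,T^{-1/(4N-2)}$.

## VI. Decoherence in the double Caldeira-Leggett model

We now take the model of Ref. [2]: two oscillators of mass $m$ and frequencies $\omega_1,\omega_2$, with interaction

$$
\lambda_{11}q_1q_2+\lambda_{12}q_1p_2+\lambda_{21}q_2p_1+\lambda_{22}p_1p_2 .
$$

We abbreviate

$$
\mu_\pm=\frac1m\pm\lambda_{22},\qquad k_\pm=\frac m2(\omega_1^2+\omega_2^2)\pm\lambda_{11},\qquad\lambda_\pm=\frac{\lambda_{12}\pm\lambda_{21}}2,\qquad\Delta=\frac m2(\omega_1^2-\omega_2^2).
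$$

For two identical distinct reservoirs, Eq. (21) gives $\zeta=\eta T(1/m-|\lambda_{22}|)$.

For a common reservoir, $Q=q_1+q_2$. With $q_\pm=(q_1\pm q_2)/\sqrt2$, and likewise for $p_\pm$,

$$
z^\top hz=\sum_\pm(\mu_\pm p_\pm^2+k_\pm q_\pm^2)+2\Delta q_+q_-+2\lambda_+(q_+p_+-q_-p_-)+2\lambda_-(q_-p_+-q_+p_-).
$$

Hamilton's equations give $K^2q_+=-\mu_+\Delta\,q_-+(2\lambda_-/m)\,p_-$, up to a multiple of $q_+$. The ratio $R=H_2/H_1=s_2-s_1^2/s_0$ is the minimum of $\mathcal E(l,l)$ over $l\in K^2c+\mathbb Rc$. Evaluating it with Eq. (4),

$$
R=2\left[\mu_-\mu_+^2\Delta^2-\frac{4\lambda_+\lambda_-\mu_+\Delta}{m}+\frac{4\lambda_-^2}{m^2}\Big(k_--\frac{\lambda_-^2}{\mu_+}\Big)\right].\tag{24}
$$

Since $\mathcal E$ is positive definite, $R=0$ exactly when $\omega_1=\omega_2$ and $\lambda_{12}=\lambda_{21}$. The relative mode is then decoherence-free at all temperatures. Otherwise $\alpha=1/2\eta R$.

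For $j=0,1,2,3$ we have $\varphi_j(\infty)=1,\frac1{12},\frac1{720},\frac1{100800}$. For the sharp cutoff, $\beta_j=2,\frac23,\frac8{45},\frac8{175}$. Equations (19) and (20) give the following values of $t_E$.

| | $\Lambda\gg T^{1/n}$ | $\Lambda\ll T^{1/n}$, sharp cutoff |
|---|---|---|
| Distinct reservoirs ($n=2$, $\Lambda\to\infty$) | $\left(\dfrac{\sqrt3}{\zeta}\right)^{1/2}$ | $\left(\dfrac{6\sqrt3\,\pi}{\zeta\Lambda^2}\right)^{1/4}$ |
| A common reservoir ($n=6$) | $\left(\dfrac{720\sqrt{35}}{\eta TR}\right)^{1/6}$ | $\left(\dfrac{136080000\sqrt{35}\,\pi}{\eta TR\Lambda^6}\right)^{1/12}$ |

The ratio of the common to the distinct lifetime diverges, as $T^{1/3}$ in the Markovian regime.

The longest-lived mode is not the bare relative mode. For noninteracting oscillators, the responses of $p_-$ and $q_-$ are proportional to $u^2/2$ and $u^3/6$. Their Gram determinant is $(72\sqrt{35})^{-2}$, whereas $\varphi_2(\infty)\varphi_3(\infty)=(1440\sqrt{35})^{-2}$. In the Markovian regime, the optimal pair thus has a noise area twenty times smaller than the pair $(q_-,p_-)$ studied in Ref. [5].

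**The decay of the off-diagonal peaks**

Let $\psi_1$ be a Gaussian packet with covariance form $V$, and let $\psi_2=e^{-ik\cdot z}\psi_1$. The decay function $\mathcal D(t)$ of Ref. [2] compares the peak of $\Phi_t(|\psi_2\rangle\langle\psi_1|)$ with that of $\Phi_t(|\psi_1\rangle\langle\psi_1|)$. These kernels are Gaussians with the same quadratic part, so $\mathcal D$ is also the ratio of their Hilbert-Schmidt norms.

The characteristic function of $|\psi_2\rangle\langle\psi_1|$ has modulus $e^{-V(l-k)/2}$. Plancherel's theorem then gives the exact expression

$$
-\ln\mathcal D(t)=\tfrac12\min_l\big[V(X^\top l-k)+Y(l)\big]\le\tfrac12V(k).\tag{25}
$$

Take the limit (3) with $t\to0$ and $\Lambda t\ge1$. Writing $l=\sum_il_i$ with $l_i\in\iota_iE_i$, Eq. (16) gives $Y(l)\asymp T\sum_it^{2i+1}|l_i|^2$. Moreover, $X^\top l=l+O(t|l|)$ on $U_1$, and the minimizers in Eq. (25) are bounded because $X^{-1}$ is.

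For $j\ge1$, put $D_j=\frac12\min_{l\in U_j}V(l-k)$. If $Tt^{2j+1}\to0$, a trial vector in $U_j$ shows that $\limsup(-\ln\mathcal D)\le D_j$. If $Tt^{2j-1}\to\infty$, the minimizers approach $U_j$, and $\liminf(-\ln\mathcal D)\ge D_j$. For any network, the decay therefore proceeds through plateaus:

$$
\mathcal D(t)\to e^{-D_j}\qquad\text{for}\quad T^{-1/(2j-1)}\ll t\ll T^{-1/(2j+1)}.\tag{26}
$$

The state $\Psi^{(2)}$ of Ref. [2] has its packets separated along $q_-$, so that $k\propto p_-$. For a common reservoir with $\lambda_{12}=\lambda_{21}$, as in the examples of that paper, $p_-\in U_2$. Thus $\mathcal D\to1$ throughout $\Lambda^{-1}\le t\ll T^{-1/5}$.

For distinct reservoirs, $U_1$ consists of the positions, and $D_1=\frac12V(k)$ for these packets. In the same window $\mathcal D$ has already fallen to the least value allowed by Eq. (25).

The conclusion of Ref. [2] that a hot common reservoir brings no advantage therefore fails, even for one of the states considered there. This agrees with the master equation of that paper, whose diffusion term vanishes at the off-diagonal peaks of $\Psi^{(2)}$.

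## VII. Concluding remarks

We have obtained the high-temperature lifetimes of entanglement and Wigner negativity in the $N$-fold CL model, optimized over all initial states. The network enters through an integer $n$ and a constant $\alpha$, both read from the observables that the reservoirs reach last. The reservoir memory enters through the functions $\varphi_j$. For a common reservoir with a fixed cutoff, the lifetimes decrease only as $T^{-1/(8N-4)}$, against $T^{-1/4}$ for distinct reservoirs.

The results are asymptotic at fixed $N$. They apply once the lifetimes are short compared with the periods and damping times of the network, and they place no bound on the energy of the initial state. For $M>1$ we have not determined the sharp law at cutoffs below the range of the theorem. Cutoffs with algebraic tails, such as the Drude form, are also not covered.

## Appendix A - The norms $\|\cdot\|_x$

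Write $\tilde g(\omega)=\int_0^1g(u)e^{i\omega u}du$, and let $\|g\|$ be the $L^2[0,1]$ norm. Let $|||g|||_x$ be defined like $\|g\|_x$, with the bounded function $vf(v)$ in place of $f(v)$.

If $g$ is orthogonal to all polynomials of degree less than $k$, then

$$
\|g\|_x^2+|||g|||_x^2\lesssim y^{2k+1}\|g\|^2.\tag{A1}
$$

For $x\ge1$ this follows from Plancherel's theorem. For $x\le1$ it follows from $|\tilde g(\omega)|\le|\omega|^k\|g\|/k!$ and the substitution $\omega=xv$.

Now let $g$ be a polynomial of degree at most $j$, with coefficients $g_k$ in the orthonormal Legendre basis of $[0,1]$. We claim that

$$
|||g|||_x^2\lesssim\|g\|_x^2\asymp\sum_{k\le j}y^{2k+1}g_k^2.\tag{A2}
$$

Both squared norms are bounded above by a multiple of the sum, by Eq. (A1). For $x\ge x_0>0$ the lower bound holds because $\|g\|_x\ge\|g\|_{x_0}$, which is a norm since $\tilde g$ is entire.

For small $x$, put $m_k=\int_0^1g(u)u^k\,du/k!$. Then $\tilde g(xv)=\sum_{k\le j}(ixv)^km_k+O(|xv|^{j+1}\|g\|)$. The powers of $v$ are linearly independent for the weight $f$, and $\|g\|\asymp|m|$. Therefore

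$$
\|g\|_x^2=[1+O(x)]\,\frac x{2\pi}\int f(|v|)\Big|\sum_{k\le j}(ixv)^km_k\Big|^2dv\asymp\sum_{k\le j}x^{2k+1}m_k^2.\tag{A3}
$$

Each $g_k$ is a fixed combination of $m_0,\dots,m_k$, which proves Eq. (A2).

Minimizing Eq. (A2) at fixed leading coefficient gives $\varphi_j\asymp y^{2j+1}$. It also shows that the Legendre coefficients of $P_j$ are $O(y^{j-k})$, and hence bounded.

As $x\to\infty$, $\|g\|_x\to\|g\|$, and the norms of the Legendre polynomials give the first part of Eq. (13).

For the second part, the Gram determinant of $1,u,\dots,u^j/j!$ is $\prod_{k\le j}\varphi_k(x)$. The matrix taking coefficients in this basis to the $m_k$ has determinant $\prod_k\varphi_k(\infty)$. The Gram determinant of the $(iv)^k$ for the weight $f$ is $\prod_k\beta_k$. Equation (A3) gives

$$
\prod_{k\le j}\varphi_k(x)\sim\prod_{k\le j}\frac{\beta_k\,\varphi_k(\infty)^2}{2\pi}\,x^{2k+1},
$$

and the ratio of consecutive products is the required formula.

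## Appendix B - A uniform lower bound on the noise

We show that $Y_c(l)\ge c(t_0)T$ for $|l|=1$, $t\ge t_0$ and $\Lambda\ge\Lambda_0$. No relaxation to equilibrium is assumed.

Put $\varepsilon^2=Y_c(l)/T$. Let $g(s)=l^\top G(s)$ on $[0,t]$, extended by zero, and let a tilde denote $\int_0^t(\cdot)\,e^{i\omega s}ds$. Fix $I=(0,\omega_0)$, with $\omega_0$ below all normal frequencies and $f(\omega_0/\Lambda_0)\ge1/2$. By the definition of $Y_c$, $\|\tilde g\|_{L^2(I)}\lesssim\varepsilon$.

Consider the causal convolution $w=g*\gamma$ on $[0,\infty)$. Its Fourier transform is $\tilde g\hat\gamma$, where $\hat\gamma_a$ is the average over $b$ of

$$
\eta_a\mathbf 1_{|\omega|<b\Lambda}+\frac{i\eta_a}{\pi}\ln\left|\frac{b\Lambda+\omega}{b\Lambda-\omega}\right| .
$$

These functions are bounded in $L^2(I)$ uniformly in $b\Lambda$, because $\int_0^U\ln^2|(1+u)/(1-u)|\,du\lesssim U$.

For $s>t$, $w$ coincides with the convolution of $g$ with the even kernel $\gamma$ on the whole line. The latter has Fourier transform $2\eta_af(|\omega|/\Lambda)\tilde g_a$. Since $f^2\le f$, we get $\|w\|_{L^2(t,\infty)}\lesssim\varepsilon$. Subtracting this tail and using the Cauchy-Schwarz inequality gives $\|\tilde w\|_{L^1(I)}\lesssim\varepsilon$.

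Let $\mathcal R(\omega)=(-i\omega-A)^{-1}B$, which is bounded on $I$, and put $l'=X_0(t)^\top l$. Transforming Eq. (15) on $[0,t]$ gives

$$
(l-e^{i\omega t}l')^\top\mathcal R=\tilde g+\tilde w\,C^\top A\mathcal R .
$$

Consequently,

$$
\big\|e^{-i\omega t}\,l^\top\mathcal R-l'^\top\mathcal R\big\|_{L^1(I)}\lesssim\varepsilon.\tag{B1}
$$

It remains to show that the left side has a positive infimum over $|l|=1$, $t\ge t_0$ and all $l'$. This statement no longer involves $\Lambda$.

The map $l\mapsto l^\top\mathcal R$ is injective, since $l^\top\mathcal R=0$ on $I$ implies $l\in U_\infty$. If the infimum were zero, $l'$ would be bounded along a minimizing sequence. We could then assume that $l$ and $l'$ converge, and that $t$ converges or tends to infinity.

If $t$ has a finite limit, then $e^{-i\omega t}l^\top\mathcal R=l'^\top\mathcal R$ with $t>0$. This makes $e^{-i\omega t}$ a rational function, which is impossible.

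If $t\to\infty$, the Riemann-Lebesgue lemma gives $l'^\top\mathcal R=0$. Yet its $L^1(I)$ norm must equal that of $l^\top\mathcal R\neq0$, again a contradiction.

The infimum is therefore positive, and Eq. (B1) bounds $\varepsilon$ from below.
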